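\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\title{Mean-Field Systems with Thinned Stable Common Noise:\\
Fluctuations at and beyond the Cauchy Index}
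\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study smooth mean-field systems on a torus whose symmetric $\alpha$-stable common jumps are selected by thinning a Poisson master, in the whole range $0<\alpha<2$. For $\alpha<1$, Autran proved a conditional Gaussian limit given the master. We show that this range is optimal and find what happens outside it. At $\alpha=1$ the root-$N$ field still converges, but its limit solves a nonlinear equation driven by a new Cauchy noise, and the conditional laws no longer converge in probability. For $\alpha>1$ and nondegenerate data, even the law of large numbers relative to the master fails. The limit equation has no strong solution, and the particle system separates macroscopically from every weak solution with the same master. In dimension one with a translation-invariant drift, a strong solution exists and the error has exact order $(\log N)^{-1/(\alpha-1)}$. For positive rates, centering at the signal of the finite system gives a Gaussian limit for every index.
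\end{abstract}

\section{Introduction}
A particle system and its mean-field limit can share their common jumps through one Poisson measure, the master. Each accepts a candidate jump when its label lies below the current rate. The two rates differ by a sampling error, so some candidates are accepted by only one system, and these jumps change the rates in turn. For stable jumps of index $\alpha<1$, Autran \cite[Theorem~2]{Autran} showed that this feedback is negligible at scale $N^{-1/2}$ and obtained a conditional functional central limit theorem.

We treat all indices. At the signal of the finite system, the fluctuations are Gaussian for every $\alpha$ (Theorem~\ref{thm:center}). At the limiting center there is a phase transition at $\alpha=1$. Up to and including that index, the field and the rescaled signal error converge jointly, and at $\alpha=1$ the signal error enters the limit of the field (Theorem~\ref{thm:critical}). For $\alpha>1$, the feedback amplifies an arbitrarily small discrepancy to order one in a bounded time, and the master does not determine the limit (Theorem~\ref{thm:super}). This happens for nondegenerate data in every dimension. Without drift we characterize strong solvability exactly (Corollary~\ref{cor:ridge}). For translation-invariant drifts in dimension one, convergence survives at a logarithmic rate (Theorem~\ref{thm:log}).

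\begin{table}[H]
\centering\small
\caption{The regimes under a common master.}
\vspace{4pt}
\begin{tabular}{@{}lll@{}}
\toprule
Regime & Limit equation & Error $\mu^N-\mu$\\
\midrule
$\alpha<1$ \cite{Autran} & strong solution & $N^{-1/2}$, conditionally Gaussian\\
$\alpha=1$ & strong solution & $N^{-1/2}$, with Cauchy feedback\\
$\alpha>1$, $d=1$, translation-invariant drift & strong solution & $(\log N)^{-1/(\alpha-1)}$\\
$\alpha>1$, nondegenerate data & no strong solution & does not tend to zero\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
The model, the prescribed-signal limit \eqref{eq:prescribed}, the linear response \eqref{eq:response} and the idea of centering at the finite-system signal come from \cite{Autran}. That paper uses the last idea for a finite-state clock model without feedback. Its sampling limit follows the Hilbert-space method of \cite{FM}. Stable common noise is derived from particle systems in \cite{LLM}, with a coupling that rescales the jumps. El Jeddaoui \cite{EJ} finds a threshold at the same index for private noise with law-dependent jump sizes. There uniqueness holds above the threshold and fails below it.

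Pathwise uniqueness for one-dimensional stable equations is studied in \cite{Komatsu,Fournier,Tsukada}, counterexamples with H\"older coefficients are in \cite{BBC}, and multidimensional thinning equations appear in \cite{SX}. The time change and the integral test that we use for uniqueness are classical \cite{Kallenberg,Zanzotto}. Our test functions are perturbations of Komatsu's function $|y|^{\alpha-1}$. Logarithmic upper bounds at a critical H\"older exponent are familiar from Euler schemes \cite{GR}. Instantaneous separation of solutions is known for rough Brownian flows \cite{LJR}, for degenerate second-order equations \cite{GLMNS} and for rough drifts \cite{HR}. Here it occurs with smooth coefficients and a positive rate.

\paragraph{Organization.}
Section~\ref{sec:model} defines the model and gives the limit valid for all indices. Section~\ref{sec:critical} treats $\alpha\le1$, and Section~\ref{sec:super} treats $\alpha>1$. Their proofs are in Appendices~\ref{app:tools}, \ref{app:critical} and~\ref{app:super}, respectively.

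\subsection{Notation and function spaces}
Let $\T^d=\R^d/\mathbf Z^d$, and let $H^r$ be its Sobolev space of order $r$, with norm $\|\cdot\|_r$. Translation acts by $(\tau_z\xi)(\varphi)=\xi(\varphi(\cdot+z))$, and $W_1$ is the Wasserstein distance. For a path $x$, put $x^*_t=\sup_{r\le t}|x_r|$, and let $x_-$ be the path of its left limits. Spaces of c\`adl\`ag paths carry the $J_1$ topology, and spaces of point measures the vague topology. Convergence in law is written $\Rightarrow$. It is stable relative to $\cG$ if it holds jointly with every bounded $\cG$-measurable variable. We write $X_N\asymp_\Pp b_N$ if $X_N/b_N$ and $b_N/X_N$ are both bounded in probability as $N\to\infty$. Positive constants $c,C$ may change from line to line and never depend on $N$.

\section{A central limit theorem for every index}\label{sec:model}
\subsection{Model and conditioning}
Fix $T>0$, $0<\alpha<2$, $\sigma\in\R^{d\times d_0}$, a probability $\mu_0$ on $\T^d$, and $\nu_\alpha(\dd z)=c_{d,\alpha}|z|^{-d-\alpha}\dd z$. Put $m(\mu)=(\mu(g_1),\dots,\mu(g_q))$. The assumption of \cite{Autran} is in force throughout.

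\begin{assumption}[Coefficients]\label{ass:smooth}
For some $s>\frac d2+3$, the functions $B:\T^d\times\R^q\to\R^d$ and $g_1,\dots,g_q,f:\T^d\to\R$ belong to $C_b^{\lceil s\rceil+2}$, and $f\ge0$.
\end{assumption}

A \emph{basis} is a filtered probability space, satisfying the usual conditions, that carries a master and private inputs. The master $\cN$ is an $(\cF_t)$-Poisson measure on $[0,\infty)\times(\R^d\setminus\{0\})\times\R$ with intensity $\dd t\,\nu_\alpha(\dd z)\dd u$. We put $\cG=\sigma(\cN)$. The private inputs are independent $(\cF_t)$-Brownian motions $W^i$ and $\cF_0$-measurable i.i.d.\ positions $X_0^i$ with law $\mu_0$.

Given a c\`adl\`ag signal $\ell$ with $\ell_0=0$, let $\mu^{N,\ell}_t$ be the empirical measure of
\[
 X^{i,\ell}_t=X^i_0+\int_0^tB(X^{i,\ell}_r,m(\mu^{N,\ell}_r))\dd r+\sigma W^i_t+\ell_t,\qquad 1\le i\le N.
\]
Let $\mu^\ell_t$ be the law of the corresponding McKean--Vlasov particle $\bar X^\ell_t$, with $\ell$ frozen. Both objects are nonanticipating functions of $\ell$, so we may substitute random signals. For a symmetric Borel set $O$ of marks and a predictable $\lambda$ with $\int_0^T|\lambda_r|\dd r<\infty$, define
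\[
 I^O_t(\lambda)=\int_{(0,t]\times O\times\R}z\,\bigl(\ind_{\{u\le\lambda_r\}}-\ind_{\{u\le0\}}\bigr)\,\cN(\dd r,\dd z,\dd u).
\]
The integral is the limit in probability, uniform in time, of the finite sums over $O\cap O_\delta$, where $O_\delta=\{\delta<|z|<1/\delta\}$. We omit $O$ when all marks are kept. The particle system and the limit equation on $[0,T]$ are
\begin{align}
 L^N&=I(\mu^N_-(f)),\qquad \mu^N=\mu^{N,L^N},\label{eq:particle}\\
 L&=I(\mu_-(f)),\qquad\ \ \mu=\mu^{L}.\label{eq:limit}
\end{align}
A solution is an adapted c\`adl\`ag process on some basis. A solution of \eqref{eq:limit} is \emph{strong} if it is adapted to the completed filtration of $\cN$. In that case $\mu_t$ is the conditional law of a reference particle given the master. For $\alpha<1$ this is the model of \cite{Autran}. We only add labels $u$ outside $[0,\max f]$, which neither equation uses.

We take from \cite[Lemma~A.1]{Autran} the following sampling limit, which does not involve $\alpha$. For every deterministic signal $\ell$,
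\begin{equation}\label{eq:prescribed}
 \zeta^{N,\ell}:=\sqrt N\,\tau_{-\ell}(\mu^{N,\ell}-\mu^\ell)\Rightarrow\zeta^\ell\quad\text{in }C([0,T];H^{-s}).
\end{equation}
Here $\zeta^\ell$ is the centered Gaussian solution of the linearized equation in the moving frame, started from the $\mu_0$-Brownian bridge. Let $\zeta$ have conditional law that of $\zeta^L$ given $(L,\cN)$, and put $\eta=\tau_L\zeta$. For $\alpha<1$, $\eta$ is the limit field of \cite{Autran}.

\subsection{Fluctuations at the finite-system signal}
\begin{theorem}[Gaussian limit for all indices]\label{thm:center}
Let $0<\alpha<2$ and $\min f>0$. Equations \eqref{eq:particle} and \eqref{eq:limit} have solutions, and the law of $(L,\cN)$ is unique. For any solutions $L^N$, we have $(L^N,\cN)\Rightarrow(L,\cN)$ and
\[
 \bigl(L^N,\sqrt N(\mu^N-\mu^{L^N})\bigr)\Rightarrow(L,\eta)\quad\text{in }D([0,T];\R^d\times H^{-s}).
\]
\end{theorem}

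\paragraph{Proof idea.}
Each signal is a stable process run at the integrated rate, and the limiting clock is a function of that stable process. The signal $L^N$ depends on the private inputs, so \eqref{eq:prescribed} does not apply to it directly. Lemma~\ref{lem:adapted} lets us replace it by a nearby independent signal.

\section{Fluctuations up to the Cauchy index}\label{sec:critical}
We need the response of $\mu^L$ to a c\`adl\`ag perturbation $z$ of the signal. Write $\bar X=\bar X^L$, and let $\Ee_0$ average over the private input. Define $\chi_t[z](\varphi)=\Ee_0[\nabla\varphi(\bar X_t)\cdot V_t]$, where
\begin{equation}\label{eq:response}
 V_t=z_t+\int_0^t\Bigl(\partial_xB(\bar X_r,m(\mu_r))V_r+\sum_{j=1}^q\partial_{m_j}B(\bar X_r,m(\mu_r))\,\Ee_0[\nabla g_j(\bar X_r)\cdot V_r]\Bigr)\dd r.
\end{equation}
Let $\cN'$ be a copy of the master, independent of $(\cN,\eta)$. In the filtration generated by $\cN'$, with $(\cN,\eta)$ known at time zero, consider
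\begin{equation}\label{eq:tangent}
 \xi=\eta+\ind_{\{\alpha=1\}}\chi[Z],\qquad
 Z_t=\int_{(0,t]}z\,\bigl(\ind_{\{u\le\xi_{r-}(f)\}}-\ind_{\{u\le0\}}\bigr)\,\cN'(\dd r,\dd z,\dd u).
\end{equation}
Thus $Z$ is a stable process run at the clock $\int_0^t|\xi_r(f)|\dd r$.

\begin{theorem}[Joint limit of the field and the signal]\label{thm:critical}
Let $0<\alpha\le1$. Equations \eqref{eq:particle}, \eqref{eq:limit} and \eqref{eq:tangent} have pathwise unique solutions on every basis, and $L$ is strong. Put $\xi^N=\sqrt N(\mu^N-\mu)$ and $Z^N=N^{1/(2\alpha)}(L^N-L)$.
\begin{enumerate}
\item[(a)] $(\xi^N,Z^N)\Rightarrow(\xi,Z)$ in $D([0,T];H^{-s}\times\R^d)$, stably relative to $\cG$.
\item[(b)] The conditional law of $\xi^N$ given $\cG$ converges in law to the conditional law of $\xi$ given $(\cN,\cN')$.
\item[(c)] Suppose that $\alpha=1$, $\mu_0(\nabla f)\ne0$, and $f$ is not $\mu_0$-a.s.\ constant. Then $\xi$ is not conditionally Gaussian given $\cG$, and the conditional laws in (b) do not converge in probability.
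\end{enumerate}
\end{theorem}

For $\alpha<1$, well-posedness, the limit of $\xi^N$ and the tightness of $\sup_t|Z^N_t|$ are due to \cite{Autran}. Part (a) adds the limit of $Z^N$.

\paragraph{Proof idea.}
Magnify the master around the threshold $u=\mu_{t-}(f)$, by $N^{1/2}$ in the label and by $N^{1/(2\alpha)}$ in the mark. The result is again a Poisson measure with the same intensity. It is a function of the master, but is asymptotically independent of it. At $\alpha=1$ the strip estimate of \cite{Autran} no longer closes, and we use a random Osgood estimate to control the feedback.

\section{Beyond the Cauchy index}\label{sec:super}
In this section $1<\alpha<2$, $f\in C^\infty(\T^d)$ and $\min f>0$. Put $w=\mu_0(\nabla f)$. Let $\beta(x)$ be the Jacobian at $z=0$ of $z\mapsto B(x+z,m(\tau_z\mu_0))$. It measures the effect of a rigid displacement of the population on the drift. When $d=1$ and $w\ne0$, put $\phi_1=f'-w^{-1}\mu_0(f'')f$, so that $\mu_0(\phi_1')=0$.

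\subsection{Loss of the strong solution}
\begin{assumption}[Nondegeneracy]\label{ass:nd}
We have $w\ne0$, and one of the following holds.
\begin{enumerate}
\item[(I)] $d\ge2$, and $\mu_0(\nabla^2f)$ is not a multiple of $ww^\top$. We then put $\phi=(f,\nabla f)$.
\item[(II)] $d=1$ and $\mu_0(\beta\phi_1')\ne0$. We then put $\phi=\phi_1$.
\end{enumerate}
\end{assumption}

These are open conditions. Case (I) holds for $f=3+\sin2\pi x_1+\cos2\pi x_2$, any drift, and any $\mu_0$ close to $\delta_0$. Case (II) holds for $f=2+\sin2\pi x$, $B=\cos2\pi x$ and $\mu_0=(1+\cos2\pi x)\dd x$.

\begin{theorem}[Failure of the conditional law of large numbers]\label{thm:super}
Suppose that Assumption~\ref{ass:nd} holds, and let $0<t\le T$.
\begin{enumerate}
\item[(a)] For every solution of \eqref{eq:limit}, the conditional law of $(L_r)_{r\le t}$ given $\cG$ is a.s.\ atomless. Hence there is no strong solution, and pathwise uniqueness fails.
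\item[(b)] Suppose also that $\phi$ is not $\mu_0$-a.s.\ constant. For each $N$, let $L^N$ and $L$ be any solutions on a common basis. Then
\begin{equation}\label{eq:separation}
 \lim_{x\downarrow0}\limsup_{N\to\infty}\Pp\Bigl(\int_0^t|\mu^N_r(f)-\mu_r(f)|\dd r\le x\Bigr)=0.
\end{equation}
\end{enumerate}
\end{theorem}

Thus $\mu^N$ converges to $\mu$ in law, by Theorem~\ref{thm:center}, but no adapted coupling through the master makes the difference small.

\paragraph{Proof idea.}
The signal error is a stable process run at the clock $A_t=\int_0^t|\mu^N_r(f)-\mu_r(f)|\dd r$. This clock stops when the two rates agree. The jumps accepted by both systems restart it, unless $\mu^N(\nabla f)$ and $\mu(\nabla f)$ agree as well. Simultaneous agreement requires an auxiliary process to hit a polar point. In case (I) that process is a planar stable process. In case (II) it is $(S_a,\int_0^a\sgn S_b\dd b)$, where $S$ is stable and the second coordinate is the memory stored by the drift. A Lyapunov estimate then shows that $A$ doubles in a time that is a positive power of its scale. These times are summable over dyadic scales.

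\medskip
Put $F(z)=\mu_0(f(\cdot+z))$. Call $F$ a \emph{ridge function} if it depends only on $e\cdot z$ for some unit vector $e$.

\begin{corollary}[A criterion for strong solvability]\label{cor:ridge}
If $F$ is not a ridge function, then \eqref{eq:limit} has no strong solution, whatever $B$ and $\sigma$ are. If $F$ is a ridge function and $B=0$, then pathwise uniqueness holds and the solution is strong.
\end{corollary}

Take $B=0$, $\sigma=0$ and $\mu_0=\delta_0$, and combine this with Theorem~\ref{thm:critical}. For a smooth positive periodic $f$ and $0<\alpha<2$, the equation $X=I(f(X_-))$ has a strong solution if and only if $\alpha\le1$ or $f$ is a ridge function.

\subsection{A logarithmic rate in dimension one}
Call the drift \emph{translation invariant} if $B(x+z,m(\tau_z\mu))=B(x,m(\mu))$ for all $x,z,\mu$. Examples are $B=0$ and the Kuramoto interaction. Then $\beta=0$, so (II) fails.

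\begin{theorem}[Exact rate]\label{thm:log}
Let $d=1$ and let the drift be translation invariant. Then \eqref{eq:particle} and \eqref{eq:limit} are pathwise unique, and $L$ is strong. Suppose also that $w\ne0$, and that either $\sigma\ne0$ or $\phi_1$ is not $\mu_0$-a.s.\ constant. Then
\[
 \sup_{t\le T}|L^N_t-L_t|\asymp_\Pp(\log N)^{-\frac1{\alpha-1}},\qquad
 \sup_{t\le T}\|\mu^N_t-\mu_t\|_{-s}\asymp_\Pp(\log N)^{-\frac1{\alpha-1}}.
\]
\end{theorem}

\paragraph{Proof idea.}
To reach size $x$, the stable process accumulates local time of order $x^{\alpha-1}$ at zero. Near zero only the sampling error keeps the clock running, so each unit of local time costs physical time of order $\log N$.

\section{Conclusions}
The conditional Gaussian limit given the master holds in general exactly when $\alpha<1$, and a root-$N$ limit at the limiting center holds in general exactly when $\alpha\le1$. Beyond that index the obstruction lies in the coupling of the signals, since the sampling error around $\mu^{L^N}$ remains Gaussian. For $\alpha>1$ we have not classified all degenerate data. In particular, our results do not cover one-dimensional drifts that fail (II) and are not translation invariant, nor rates $f$ that vanish somewhere.

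\appendix
\section{Clocks, adapted signals and the limit for all indices}\label{app:tools}
\subsection{The disagreement clock}
The first lemma is a standard Poisson reduction; compare \cite{Kallenberg}.

\begin{lemma}[Predictable images]\label{lem:image}
Let $V$ be a predictable map from a predictable set of points $(t,z,u)$ to a Polish space. Suppose that $V$ a.s.\ sends the intensity $n$ of $\cN$ to a fixed $\sigma$-finite measure $n'$. Then the image of $\cN$ is Poisson with intensity $n'$, and is independent of $\cF_0\vee\sigma(W^i:i\ge1)$.
\end{lemma}
\begin{proof}
Let $k\ge0$ satisfy $n'(k>0)<\infty$, and set $k(V)=0$ where $V$ is undefined. The process
\[
 \mathcal E_t=\exp\Bigl(-\int_{(0,t]}k(V)\dd\cN+\int_{(0,t]}(1-e^{-k(V)})\dd n\Bigr)
\]
is a bounded martingale of finite variation. If $\Xi$ is bounded and measurable for the stated $\sigma$-field, then $\Ee[\Xi\mid\cF_t]$ is a continuous martingale. The two martingales are orthogonal, so $\Ee[\Xi\mathcal E_\infty]=\Ee[\Xi]$. This is the required conditional Laplace functional.
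\end{proof}

Let $\lambda,\lambda'$ be predictable rates, and put $A_t=\int_0^t|\lambda'_r-\lambda_r|\dd r$. Set $(\lambda,\lambda')=(0,1)$ after time $T$. Send each atom with $u$ between $\lambda_t$ and $\lambda'_t$ to $(A_t,\sgn(\lambda'_t-\lambda_t)z)$. By Lemma~\ref{lem:image} and symmetry, the image is the jump measure of a stable process $S$ with L\'evy measure $\nu_\alpha$, independent of $\cF_0$. If $S^O$ keeps only the jumps in $O$, then
\begin{equation}\label{eq:clock}
 I^O_t(\lambda')-I^O_t(\lambda)=S^O_{A_t},\qquad t\le T.
\end{equation}
Splitting the jumps at size $x$ and using Doob's inequality gives, uniformly in $O$,
\begin{equation}\label{eq:tail}
 \Pp\bigl((S^O)^*_a>x\bigr)\le Cax^{-\alpha},\qquad
 \lim_{\delta\downarrow0}\ \sup_{O\cap O_\delta=\varnothing}\Pp\bigl((S^O)^*_a>x\bigr)=0.
\end{equation}

\subsection{Sampling along an adapted signal}
Hats denote the moving frame: $\hat X^{i,\ell}=X^{i,\ell}-\ell$ and $\hat\mu^\ell=\tau_{-\ell}\mu^\ell$. Synchronous coupling and Gronwall's lemma give
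\begin{equation}\label{eq:lip}
 W_1(\hat\mu^\ell_t,\hat\mu^{\ell'}_t)+\max_{i\le N}|\hat X^{i,\ell}_t-\hat X^{i,\ell'}_t|\le C\int_0^t1\wedge|\ell_r-\ell'_r|\dd r.
\end{equation}
We also use the bound $\|\mu-\mu'\|_{-s}\le CW_1(\mu,\mu')$. The next lemma holds in any filtration for which the $W^i$ are Brownian motions.

\begin{lemma}[Adapted signals]\label{lem:adapted}
\begin{enumerate}
\item[(a)] For adapted $\ell$, $\Ee\sup_{t\le T}\|\zeta^{N,\ell}_t\|_{-s}^2\le C$. This remains true for any $\cF_0$-measurable initial positions such that $\sup_N\Ee\|\sqrt N(\mu_0^N-\mu_0)\|_{-s}^2<\infty$.
\item[(b)] Let $\ell,\ell'$ be adapted signals depending on $N$, with $\int_0^T1\wedge|\ell_r-\ell'_r|\dd r\to0$ in probability. Then $\sup_{t\le T}\|\zeta^{N,\ell}_t-\zeta^{N,\ell'}_t\|_{-s}\to0$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\zeta=\zeta^{N,\ell}$. It\^o's formula gives $\zeta_t(\varphi)=\zeta_0(\varphi)+M_t(\varphi)+\int_0^t\zeta_u(\cB_u\varphi)\dd u$, where
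\begin{align*}
 M_t(\varphi)&=N^{-1/2}\sum_{i\le N}\int_0^t\nabla\varphi(\hat X^{i,\ell}_u)^\top\sigma\dd W^i_u,\\
 \cB_u\varphi&=B(\cdot+\ell_u,m(\mu^{N,\ell}_u))\cdot\nabla\varphi+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2\varphi)+\sum_jg_j(\cdot+\ell_u)\,\hat\mu^\ell_u(c_{j,u}\cdot\nabla\varphi).
\end{align*}
Here $c_{j,u}$ is the average of $\partial_{m_j}B(\cdot+\ell_u,\cdot)$ over the segment from $m(\mu^\ell_u)$ to $m(\mu^{N,\ell}_u)$. Since $s-2>\frac d2+1$, Doob's inequality gives $\Ee\sup_t\|M_t\|^2_{2-s}\le C$.

Fix the sample point, and solve $\partial_u\varphi_u+\cB_u\varphi_u=0$ backward from a smooth $\varphi_t=\varphi$. The first two terms of $\cB_u$ generate a flow with additive noise. Its derivatives through order $\lceil s\rceil+2$, and its inverse Jacobian, have deterministic bounds. The associated propagator is therefore bounded on $H^r$ for $0\le r\le\lceil s\rceil+2$, by the chain rule and interpolation. The last term of $\cB_u$ is bounded on $H^r$ when also $r>\frac d2+1$. Duhamel's formula gives $\|\varphi_u\|_r\le C\|\varphi\|_r$ in this range, with $C$ deterministic.

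The path $\zeta-M$ is Lipschitz in $H^{-s}$, and $u\mapsto\varphi_u$ is Lipschitz in $H^s$. The ordinary product rule, which needs no adaptedness, gives
\[
 \zeta_t(\varphi)=\zeta_0(\varphi_0)+M_t(\varphi)+\int_0^tM_u(\cB_u\varphi_u)\dd u.
\]
Hence $\|\zeta_t\|_{-s}\le C(\|\zeta_0\|_{-s}+\sup_u\|M_u\|_{2-s})$, which proves (a). For i.i.d.\ initial positions, the same bound holds with $s$ replaced by any $s'\in(\frac d2+3,s)$.

Let primes refer to $\ell'$. The same computation gives
\[
 (\zeta-\zeta')_t(\varphi)=(M-M')_t(\varphi)+\int_0^t(M-M')_u(\cB_u\varphi_u)\dd u+\int_0^t\zeta'_u\bigl((\cB_u-\cB'_u)\varphi_u\bigr)\dd u.
\]
Put $\Delta=\int_0^T1\wedge|\ell_r-\ell'_r|\dd r$. The operator $\cB_u-\cB'_u$ has order one. By \eqref{eq:lip}, its norm from $H^{s+1}$ to $H^s$ is at most $C(1\wedge|\ell_u-\ell'_u|+\Delta)$. The map $x\mapsto\nabla\delta_x$ is Lipschitz into $H^{1-s}$, so \eqref{eq:lip} also gives $\Ee\sup_t\|M_t-M'_t\|_{1-s}^2\le C\Ee\Delta^2$. Thus $\zeta-\zeta'\to0$ in $H^{-s-1}$, uniformly in time and in probability. Interpolation with the bound in $H^{-s'}$ proves (b).
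\end{proof}

\subsection{Proof of Theorem~\ref{thm:center}}
\paragraph{Existence.}
With marks restricted to $O_\delta$, both equations are solved atom by atom. The rates are bounded, so Aldous's criterion makes these solutions tight as $\delta\downarrow0$, jointly with their driving noises. In a limit point, the increments of the noises remain independent of the past. By \eqref{eq:lip}, the rates converge together with the signals. Almost surely no atom lies on the limiting threshold, so the sum over each fixed $O_{\delta_0}$ passes to the limit. The remaining marks are uniformly negligible by \eqref{eq:clock} and \eqref{eq:tail}. Hence every limit point is a solution. The Yamada--Watanabe construction \cite{Kurtz} places any two solutions on a common basis, conditionally independent given $\cN$.

\paragraph{Uniqueness in law.}
Take a solution of either equation. Let $\lambda$ be its predictable rate, extended by $1$ after $T$, and put $\Theta_t=\int_0^t\lambda_r\dd r$. Send the atoms with $0<u\le\lambda_t$ to $(\Theta_t,z,u/\lambda_t)$. Send all other atoms to $(t,z,u-\lambda_t\ind_{\{u>0\}})$ in a second space. By Lemma~\ref{lem:image}, the images $\Pi,\Pi'$ are independent Poisson measures with fixed laws, independent of the private inputs. The signal equals $S\circ\Theta$, where $S$ is the stable process with jumps given by $\Pi$. The master can be recovered from $(\Pi,\Pi',\lambda)$.

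For the limit equation, $\dot\Theta_t=\mu_t^{S\circ\Theta}(f)$ for a.e.\ $t\le T$. Fix the path $S$. The particle $\bar X-L$, run at the deterministic time $\Theta^{-1}(a)$, solves
\[
 \dd U_a=\pi_a(f)^{-1}B(U_a+S_a,m(\pi_a))\dd a+\pi_a(f)^{-1/2}\sigma\dd\tilde W_a,\qquad \pi_a=\text{law of }U_a+S_a,
\]
for a Brownian motion $\tilde W$. Since $\min f>0$, this is a Lipschitz McKean--Vlasov equation. Its law is unique and depends measurably on $S$ \cite{Sznitman}. As $\Theta^{-1}(a)=\int_0^a\pi_b(f)^{-1}\dd b$, the clock equation has a unique solution $\Theta[S]$. Thus $(L,\cN)$ is a fixed function of $(\Pi,\Pi')$.

\paragraph{Convergence.}
For the particle system, Lemma~\ref{lem:adapted}(a) gives $\dot\Theta^N_t=\mu^{S\circ\Theta^N}_t(f)+o_\Pp(1)$, uniformly on $[0,T]$. Realize all the systems with the same $(\Pi,\Pi')$, and pass to a subsequence along which the error vanishes a.s. The clocks $\Theta^N$ are uniformly bi-Lipschitz. If $\Theta$ is a uniform limit point, then $S\circ\Theta^N\to S\circ\Theta$ for a.e.\ $t$ along the corresponding subsequence. By \eqref{eq:lip}, $\Theta=\Theta[S]$.

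It follows that $L^N\to S\circ\Theta[S]$ in $J_1$, in probability. The empirical measures converge uniformly in the moving frame. The rates therefore converge at the time of each atom of $\Pi$ and $\Pi'$, and so do the recovered masters. This proves $(L^N,\cN)\Rightarrow(L,\cN)$. The argument applies to all initial positions allowed in Lemma~\ref{lem:adapted}(a).

\paragraph{Fluctuations.}
On the basis of the $N$th system, put $\tilde L^N=S\circ\Theta[S]$. This signal has the law of $L$, is independent of the private inputs, and is within $o_\Pp(1)$ of $L^N$ in $J_1$. Lemma~\ref{lem:image}, applied from time $t$, shows that $S_{\Theta^N_t+\cdot}-S_{\Theta^N_t}$ is independent of $\cF_t\vee\sigma(W^i:i\ge1)$. Hence the $W^i$ remain Brownian motions in $\cF_t\vee\sigma(S)$, to which both signals are adapted. Lemma~\ref{lem:adapted}(b) and \eqref{eq:prescribed} give $(L^N,\zeta^{N,L^N})\Rightarrow(L,\zeta)$. Finally, $(\ell,\zeta)\mapsto(\ell,\tau_\ell\zeta)$ is continuous from $D\times C$ to $D([0,T];\R^d\times H^{-s})$. \qed

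\section{Proofs up to the Cauchy index}\label{app:critical}
\subsection{A random Osgood estimate}
\begin{lemma}[Osgood estimate]\label{lem:osgood}
Let $\alpha=1$, let $A$ be the clock in \eqref{eq:clock}, and put $D=I^O(\lambda')-I^O(\lambda)$. Suppose that $|\lambda'_t-\lambda_t|\le R+KD^*_t$ for a.e.\ $t\le T$, where $R$ is random and $K$ is constant. Then, for all $x>0$ and $n\ge1$,
\[
 \Pp(A_T>2^nx,\ R\le x)\le C_{K,T}\,n^{-1/2}.
\]
\end{lemma}
\begin{proof}
Put $U_k=1+K(S^O)^*_{2^kx}/(2^kx)$. By \eqref{eq:tail}, $\Ee U_k^{1/2}\le C$. On the event in question, $A$ crosses $[2^{k-1}x,2^kx]$ at speed at most $2^kxU_k$, for each $1\le k\le n$. Jensen's inequality then gives
\[
 2T\ge\sum_{k=1}^nU_k^{-1}\ge n\Bigl(\frac1n\sum_{k=1}^nU_k^{1/2}\Bigr)^{-2}.
\]
Apply Markov's inequality to the last average.
\end{proof}

In particular, $R=O_\Pp(x_N)$ implies $A_T+D_T^*=O_\Pp(x_N)$, and $R=o_\Pp(1)$ implies $A_T+D^*_T=o_\Pp(1)$.

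\begin{lemma}[Lipschitz thinning equations]\label{lem:lipschitz}
Let $\Gamma$ map adapted c\`adl\`ag processes to predictable ones, with $\Gamma(0)^*_T<\infty$ a.s.\ and $|\Gamma_t(Z)-\Gamma_t(Z')|\le K\sup_{r<t}|Z_r-Z'_r|$. Assume $\alpha=1$ or $K=0$. Let $Z^\delta$ solve $Z^\delta=I^{O_\delta}(\Gamma(Z^\delta))$.
\begin{enumerate}
\item[(a)] The equation $Z=I(\Gamma(Z))$ has a unique adapted solution, and $Z^\delta\to Z$ uniformly in probability.
\item[(b)] Let $\Gamma^N$ be such maps with the same $K$, and let $Z^{N,\delta}$ be their cutoff solutions. Suppose that $Z^N=I(\lambda^N)$, $\int_0^T|\lambda^N_t|\dd t=O_\Pp(1)$ and $(\lambda^N-\Gamma^N(Z^N))^*_T=o_\Pp(1)$. Then $(Z^N-Z^{N,\delta})^*_T\to0$ in probability, as $N\to\infty$ and then $\delta\downarrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $K=0$ is immediate from \eqref{eq:clock} and \eqref{eq:tail}, so let $\alpha=1$. The cutoff equation is solved atom by atom. It does not explode, because its rate grows at most linearly in the number of past jumps. Lemma~\ref{lem:osgood}, with one rate equal to zero, shows that $\int_0^T|\Gamma_t(Z^\delta)|\dd t$ is tight uniformly in $\delta$.

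Let $Z'=I^O(\lambda)$ with $O\supset O_\delta$. Then $Z'-Z^\delta=U+D$, where
\[
 U=I^{O\setminus O_\delta}(\lambda),\qquad D=I^{O_\delta}(\lambda)-I^{O_\delta}(\Gamma(Z^\delta)).
\]
Moreover, $|\lambda_t-\Gamma_t(Z^\delta)|\le R+KD^*_t$ with $R=(\lambda-\Gamma(Z'))^*_T+KU^*_T$. If $\int_0^T|\lambda_t|\dd t$ is tight, then $U_T^*\to0$ in probability as $\delta\downarrow0$, by \eqref{eq:tail}. Lemma~\ref{lem:osgood} shows that $D_T^*$ is small whenever $R$ is. This proves (b).

Taking $Z'=Z^{\delta'}$ with $\delta'<\delta$ shows that the cutoff solutions are Cauchy. Their rates converge uniformly, so the limit is a solution by \eqref{eq:clock}. Taking for $Z'$ any solution shows that it equals this limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}
\paragraph{Well-posedness and linearization.}
Taylor's formula and Gronwall's lemma, applied to $\bar X^{L+z}-\bar X^L-V$, give
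\begin{equation}\label{eq:linear}
 \|\chi_t[z]\|_{-s}\le Cz^*_t,\qquad \|\mu^{L+z}_t-\mu^L_t-\chi_t[z]\|_{-s}\le C(z^*_t)^2,
\end{equation}
with $C$ deterministic. Also, $\chi_t[z]=-z_t\cdot\nabla\mu_t+\chi^\circ_t[z]$, where $\tau_{-L}\chi^\circ[z]$ is continuous in time and $\|\chi^\circ_t[z]\|_{-s}\le C\int_0^t|z_r|\dd r$.

Lemma~\ref{lem:lipschitz}(a) now applies to \eqref{eq:tangent}. For $\alpha=1$ it also applies to \eqref{eq:particle} and \eqref{eq:limit}, by \eqref{eq:lip}. The limit $L$ of the cutoff solutions is strong. In that case
\[
 |\mu^N_t(f)-\mu_t(f)|\le CN^{-1/2}\sup_r\|\zeta^{N,L^N}_r\|_{-s}+C(L^N-L)^*_t,
\]
so Lemmas~\ref{lem:adapted}(a) and~\ref{lem:osgood} give $(Z^N)^*_T=O_\Pp(1)$. For $\alpha<1$, well-posedness and this bound are in \cite[Proposition~A.4 and Theorem~2]{Autran}.

Write $\xi^N=\tau_{L^N}\zeta^{N,L^N}+\sqrt N(\mu^{L^N}-\mu^L)$. Lemma~\ref{lem:adapted}(b) replaces $\zeta^{N,L^N}$ by $\zeta^{N,L}$. The bound in $H^{-s'}$ from its proof then replaces $\tau_{L^N}$ by $\tau_L$. With \eqref{eq:linear}, we obtain
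\begin{equation}\label{eq:xiN}
 \xi^N=\tau_L\zeta^{N,L}+\ind_{\{\alpha=1\}}\chi[Z^N]+o_\Pp(1),\quad\text{uniformly in time, in }H^{-s}.
\end{equation}

\paragraph{The magnified master.}
Extend $\mu$ constantly after $T$, and let $\cN^N$ be the image of $\cN$ under
\[
 (t,z,u)\longmapsto\bigl(t,\ N^{1/(2\alpha)}z,\ N^{1/2}(u-\mu_{t-}(f))\bigr).
\]
This predictable map preserves time and the intensity. Thus $\cN^N$ is an $(\cF_t)$-Poisson measure, and it is $\cG$-measurable. By construction,
\begin{equation}\label{eq:ZN}
 Z^N_t=\int_{(0,t]}z\,\bigl(\ind_{\{u\le\xi^N_{r-}(f)\}}-\ind_{\{u\le0\}}\bigr)\,\cN^N(\dd r,\dd z,\dd u).
\end{equation}
If $N^{-1/(2\alpha)}<\delta^2$, the restrictions of $\cN$ and $\cN^N$ to marks in $O_\delta$ come from disjoint sets of atoms. They are then independent, by Lemma~\ref{lem:image}. Hence $\cN^N\Rightarrow\cN'$ stably. By \eqref{eq:prescribed}, the conditional law of $\zeta^{N,L}$ given $\cG$ converges a.s. Conditioning on $\cG$ therefore gives
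\begin{equation}\label{eq:inputs}
 (\zeta^{N,L},\cN^N)\Rightarrow(\zeta,\cN')\quad\text{stably relative to }\cG.
\end{equation}

\paragraph{Proof of (a).}
Let $\Psi_\delta(\zeta,\cN')$ be the solution $(\xi,Z)$ of \eqref{eq:tangent} with marks restricted to $O_\delta$. By Lemma~\ref{lem:lipschitz}(a), it converges to $(\xi,Z)$ as $\delta\downarrow0$. By \eqref{eq:xiN}, \eqref{eq:ZN} and Lemma~\ref{lem:lipschitz}(b), the uniform distance between $(\xi^N,Z^N)$ and $\Psi_\delta(\zeta^{N,L},\cN^N)$ vanishes in probability as $N\to\infty$ and then $\delta\downarrow0$.

Fix the master. Only finitely many atoms of $\cN'$ with marks in $O_\delta$ have a label within the range of the thresholds. Almost surely these atoms have distinct times, avoid the jump times of $L$, and lie on no threshold or boundary. Induction over the atoms, using the decomposition of $\chi$, shows that $\Psi_\delta$ is a.s.\ continuous at $(\zeta,\cN')$ for $J_1$. Stable convergence is preserved by maps that depend measurably on the master and are a.s.\ continuous at the limit \cite{JM}. Thus \eqref{eq:inputs} proves (a).

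\paragraph{Proof of (b) and (c).}
Take $k$ particle systems with the same master and independent private inputs. They have the same $\cN^N$. The preceding proof shows that their fields converge jointly and stably to $k$ solutions of \eqref{eq:tangent}, with one common $\cN'$ and conditionally independent copies of $\eta$. This is convergence of all mixed moments of the conditional laws. These laws are tight by (a), so (b) follows.

For (c), consider $U_t=(\tau_{-L_t}\xi_t)(f)$. Its jumps are $\hat\mu^L_t(\nabla f)\cdot(Z_t-Z_{t-})$, and given $\cG$ it has no fixed jump time. The variable $\xi_0(f)$ is a nondegenerate centered Gaussian. With probability $1/4$, two of the solutions above both have $\xi_0(f)>0$. They then accept infinitely many common atoms of $\cN'$ near time zero, so their processes $U$ have common jumps.

If the conditional laws converged in probability, the two solutions would be conditionally independent given $\cG$. They would then have no common jump, a contradiction. Finally, a c\`adl\`ag Gaussian process without fixed jump times is continuous, because its oscillation function is deterministic \cite{IN}. Hence $U$ is not conditionally Gaussian. \qed

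\section{Proofs beyond the Cauchy index}\label{app:super}
We work in the setting of Section~\ref{sec:super}, with $L^N$ and $L$ on a common basis. The initial positions may be any of those allowed in Lemma~\ref{lem:adapted}(a). Put $\eps=N^{-1/2}$ and $\|\cdot\|=\|\cdot\|_{-s}$, and define
\begin{gather*}
 \rho=\mu^N-\mu,\qquad Y=\rho(f),\qquad G=\rho(\nabla f),\qquad A_t=\int_0^t|Y_r|\dd r,\qquad D=L^N-L=S\circ A,\\
 E_t=\eps\sup_{r\le t}\|\zeta^{N,L^N}_r\|,\qquad \omega_t=\sqrt t+L^*_t+(L^N)^*_t+E_t.
\end{gather*}
Here $S$ is the stable process in \eqref{eq:clock}, and $\Ee E_T^2\le C\eps^2$. Let $M$ be the martingale in the proof of Lemma~\ref{lem:adapted}, with $\ell=L^N$. The constant $\omega_*\in(0,1)$ is small and depends only on the data. By \eqref{eq:lip},
\begin{equation}\label{eq:crude}
 |Y_t|+|G_t|\le C\|\rho_t\|\le C(D^*_t+E_t).
\end{equation}

\subsection{Short-time expansions}
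In case (I), let $\mathsf H$ be the $\mu_0$-average of the Jacobian of $\phi$. Its rows are $w^\top$ and the rows of $\mu_0(\nabla^2f)$, so its rank is at least two. In case (II), put $\kappa=\mu_0(\beta\phi')/|w|\ne0$ and $\Sigma_a=\int_0^a\sgn S_b\dd b$. In both cases $|\rho_t(\phi)|\le C(|Y_t|+|G_t|)$.

\begin{lemma}[Expansions]\label{lem:expand}
Suppose that $\omega_t\le\omega_*$. In case (I),
\begin{equation}\label{eq:expI}
 |\rho_t(\phi)-\rho_0(\phi)-\mathsf HS_{A_t}|\le\eps|M_t(\phi)|+C\omega_t(D^*_t+E_t).
\end{equation}
In case (II),
\begin{align}
 |D_t|+\|\rho_t\|&\le C(|Y_t|+A_t+E_t),\label{eq:expIIa}\\
 |\rho_t(\phi)-\rho_0(\phi)-\kappa\Sigma_{A_t}|&\le\eps|M_t(\phi)|+C\omega_t(|Y_t|+A_t+E_t).\label{eq:expIIb}
\end{align}
If $d=1$, $w\ne0$ and the drift is translation invariant, then \eqref{eq:expIIa} and \eqref{eq:expIIb} hold with $\phi=\phi_1$, $\kappa=0$ and without the terms $A_t$.
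\end{lemma}
\begin{proof}
Put $\Delta_t=\tau_{-L^N_t}\mu^N_t-\tau_{-L_t}\mu_t$ and $Q_t=\int_0^t|D_r|\dd r$. By \eqref{eq:lip}, $\|\Delta_t\|\le E_t+CQ_t\le C\omega_t$ and $\|\rho_t\|\le C(|D_t|+E_t+Q_t)$. Also $W_1(\mu_t,\mu_0)\le C\omega_t$. Since $\mu^N_t=\tau_{D_t}\mu_t+\tau_{L^N_t}\Delta_t$, every fixed $\varphi\in H^{s+1}$ satisfies
\begin{equation}\label{eq:frame}
 \rho_t(\varphi)=\Delta_t(\varphi)+\mu_0(\nabla\varphi)\cdot D_t+O\bigl(\omega_t(|D_t|+\|\Delta_t\|)\bigr).
\end{equation}
Apply this to the $g_j$. The two drifts in the moving frames then differ at $x$ by $\beta(x)D_t+O(\|\Delta_t\|+\omega_t|D_t|)$. For smooth $\varphi$, It\^o's formula gives
\begin{equation}\label{eq:memory}
 \Delta_t(\varphi)=\rho_0(\varphi)+\eps M_t(\varphi)+\mu_0(\nabla\varphi^\top\beta)\int_0^tD_r\dd r+O\bigl(\omega_t(E_t+Q_t)\bigr).
\end{equation}
As $Q_t\le tD^*_t\le\omega_tD^*_t$, the last two displays prove \eqref{eq:expI}.

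In case (II), \eqref{eq:frame} with $\varphi=f$ gives
\begin{equation}\label{eq:YD}
 |Y_t-wD_t|\le C(\omega_t|D_t|+E_t+Q_t).
\end{equation}
For small $\omega_*$ this yields $|D_t|\le C(|Y_t|+E_t+Q_t)$. Integration and Gronwall's lemma give $Q_t\le C(A_t+E_t)$, and \eqref{eq:expIIa} follows. The right side of \eqref{eq:YD} also bounds $\bigl||w|D_t-|Y_t|\sgn D_t\bigr|$. Integrating in time,
\[
 |w|\int_0^tD_r\dd r=\int_0^t\sgn(S_{A_r})\dd A_r+O\bigl(\omega_t(A_t+E_t)\bigr).
\]
The integral on the right equals $\Sigma_{A_t}$. Since $\mu_0(\phi')=0$, \eqref{eq:frame} and \eqref{eq:memory} prove \eqref{eq:expIIb}.

For a translation-invariant drift, the dynamics in the moving frame do not depend on the signal. Then $\|\Delta_t\|\le E_t$, the two drifts differ by $O(E_t)$, and all terms $Q_t$ disappear.
\end{proof}

\subsection{A Lyapunov inequality for the rate discrepancy}
Fix a smooth even probability density $\varrho$, supported in $[-1,1]$ and nonincreasing on $[0,1]$. For $\alpha-1<p\le1$ and $0<h\le1$, put
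\[
 \psi(y)=\int|y+hx|^p\varrho(x)\dd x,\qquad \bar y=|y|+h.
\]
In this subsection the constants are uniform in $p$ and $h$. By scaling,
\begin{equation}\label{eq:psi}
 0\le\psi(y)\le\bar y^{\,p},\qquad|\psi'(y)|\le C\bar y^{\,p-1},\qquad|\psi''(y)|\le C\bar y^{\,p-2},\qquad\psi''(y)\ge ch^{p-2}\ \text{ if }|y|\le ch.
\end{equation}
The last bound follows from $\psi''(0)=ph^{p-2}\int|x|^{p-1}|\varrho'(x)|\dd x$ and $|\psi'''|\le Ch^{p-3}$. Since $\psi$ is even, integrating the bound on $\psi'$ gives
\begin{equation}\label{eq:psi-lip}
 |\psi(y')-\psi(y)|\le C|y'-y|\,\bar y^{\,p-1}\qquad\text{for all }y,y'\in\R.
\end{equation}

\begin{lemma}[Drift inequality]\label{lem:drift}
Let $w\ne0$, and put $v_t=N^{-1}\mu^N_t(|\sigma^\top\nabla f|^2)$. There is a bounded process $\cD$ such that $\psi(Y_t)-\int_0^t\cD_r\dd r$ is a martingale and, whenever $\omega_t\le\omega_*$,
\[
 \cD_t\ge c\,(p+1-\alpha)\bigl(|Y_t|+|G_t|^\alpha\bigr)\bar Y_t^{\,p-\alpha}+\tfrac12v_t\psi''(Y_t)-C\|\rho_t\|\,\bar Y_t^{\,p-1}.
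\]
\end{lemma}
\begin{proof}
\emph{A jump estimate.} Let $J\in C_b^2(\R^d)$ satisfy $J(0)=0$, and put $e=\nabla J(0)$. We claim that
\begin{equation}\label{eq:jump}
 \mathrm{p.v.}\!\int\bigl[\psi(y+J(z))-\psi(y)\bigr]\nu_\alpha(\dd z)\ge c\,(p+1-\alpha)|e|^\alpha\bar y^{\,p-\alpha}-C\|J\|_{C^2}\,\bar y^{\,p-1}.
\end{equation}
With $J(z)$ replaced by $e\cdot z$, the left side is a fixed positive multiple of $-|e|^\alpha(-\partial^2)^{\alpha/2}\psi(y)$. The Fourier transform of homogeneous distributions gives
\[
 -(-\partial^2)^{\alpha/2}|y|^p=c_p|y|^{p-\alpha},\qquad
 c_p=\frac{2^\alpha\,\Gamma(\frac{p+1}2)\,\Gamma(\frac{\alpha-p}2)}{|\Gamma(-\frac p2)|\,\Gamma(\frac{p+1-\alpha}2)}\ge c\,(p+1-\alpha).
\]
Averaging against $\varrho$ yields the first term in \eqref{eq:jump}. It remains to bound the error of the replacement.

On $|z|>1$, use \eqref{eq:psi-lip} at $y$ and $\int_{|z|>1}|z|\nu_\alpha(\dd z)<\infty$. On $|z|\le1$, use \eqref{eq:psi-lip} at $y+e\cdot z$ and $|J(z)-e\cdot z|\le C\|J\|_{C^2}|z|^2$. Every one-dimensional marginal of $\ind_{\{|z|\le1\}}|z|^2\nu_\alpha(\dd z)$ has density at most $C|x|^{1-\alpha}$ on $[-1,1]$. It therefore suffices to show that
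\[
 \int_{-1}^1|x|^{1-\alpha}\bigl(\bigl|y+|e|x\bigr|+h\bigr)^{p-1}\dd x\le C\min(h^{p-1},|y|^{p-1}).
\]
The bound by $Ch^{p-1}$ is clear. The region $|y+|e|x|\ge|y|/2$ contributes at most $C|y|^{p-1}$. If its complement meets $[-1,1]$, then $x_0=-y/|e|$ satisfies $|x_0|\le2$, and the complement is $|x-x_0|<|x_0|/2$. It contributes at most $C|x_0|^{1-\alpha}|e|^{p-1}|x_0|^p\le C|y|^{p-1}$. This proves \eqref{eq:jump}.

\emph{It\^o's formula.} The continuous part of $Y$ has drift $O(\|\rho_t\|)$ and bracket $v_t\dd t$. These give the terms $O(\|\rho_t\|\bar Y_t^{\,p-1})$ and $\frac12v_t\psi''(Y_t)$.

Candidates accepted by both systems fill a strip of labels of width at least $\min f$. They change $Y$ by $J(z)=\rho_{t-}(f(\cdot+z)-f)$, for which $e=G_{t-}$ and $\|J\|_{C^2}\le C\|\rho_{t-}\|$.

Candidates accepted by one system fill a strip of width $|Y_{t-}|$. They change $Y$ by $\mu^N_{t-}(f(\cdot+z)-f)$ or by $-\mu_{t-}(f(\cdot+z)-f)$. For these maps $\|J\|_{C^2}\le C$, and $|e|\ge|w|/2$ when $\omega_t\le\omega_*$. Apply \eqref{eq:jump} to both kinds of jumps, and use $|Y|\le C\|\rho\|$.
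\end{proof}

\subsection{Two polarity estimates}
\begin{lemma}[Polar points]\label{lem:polar}
Uniformly in $x$ and in $0<\delta\le1$,
\begin{align*}
 \Pp\Bigl(\inf_{b\ge1}|x+\mathsf HS_b|<\delta\Bigr)&\le C\delta^{2-\alpha}&&\text{in case (I)},\\
 \Pp\Bigl(\inf_{b\ge1}\bigl(|S_b|^\alpha+|x+\kappa\Sigma_b|\bigr)<\delta\Bigr)&\le C\delta^{1/\alpha}&&\text{in case (II)}.
\end{align*}
\end{lemma}
\begin{proof}
In case (I), project $S$ on a plane in the row space of $\mathsf H$. This gives a planar isotropic stable process, which on the first event enters a fixed disc of radius $C\delta$. By the strong Markov property and scaling, it then spends expected time at least $c\delta^\alpha$ in the disc of twice that radius. Its total expected time there after time $1$ is at most $C\delta^2\int_1^\infty b^{-2/\alpha}\dd b$. Comparing the two proves the first bound.

In case (II), let $\mathfrak l$ be the local time of $S$ at zero, and let $p_b$ be the density of $S_b$. We use two known facts. For a nonnegative predictable functional $U$, $\Ee\int U_b\dd\mathfrak l_b=\int p_b(0)\Ee[U_b\mid S_b=0]\dd b$ \cite{FPY}. The time spent positive by the stable bridge of length $b$ from $0$ to $0$ is uniform on $[0,b]$ \cite{FG,Knight}. Thus $\Sigma_b$ is uniform on $[-b,b]$ under the bridge, and
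\[
 \Ee\int_1^\infty\ind_{\{|x+\kappa\Sigma_b|\le(1+|\kappa|)\delta\}}\dd\mathfrak l_b\le C\delta\int_1^\infty b^{-1-1/\alpha}\dd b\le C\delta.
\]
Suppose that $|S_b|^\alpha+|x+\kappa\Sigma_b|\le\delta$ at a stopping time $b\ge1$. The indicator then equals one for the next $\delta$ units of time. The expected local time gained in that period is at least $\inf_{|y|^\alpha\le\delta}\int_0^\delta p_b(y)\dd b\ge c\delta^{1-1/\alpha}$. Comparing the two proves the second bound.
\end{proof}

\subsection{Separation across scales}
\begin{proposition}[Separation]\label{prop:separation}
Suppose that Assumption~\ref{ass:nd} holds and that $\sqrt N\rho_0(\phi)$ converges in law to a limit with no atom at zero. Then \eqref{eq:separation} holds for every $t\in(0,T]$.
\end{proposition}
\begin{proof}
\emph{Parameters.} Put
\[
 4\gamma=\frac p\alpha+\frac{1+\alpha}2(\alpha-p)-\alpha.
\]
At $p=\alpha-1$ this equals $(\alpha-1)(\frac1\alpha-\frac12)\in(0,1)$. Fix $p\in(\alpha-1,1)$ with $0<4\gamma<1$. Next fix $0<\theta\le\gamma/28$, small enough to preserve the finitely many inequalities between exponents below that are strict at $\theta=0$. Finally let $r_*>0$ be small and $N$ large. The constants do not depend on $r_*$ or on the scale.

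Define $r_k=2^k\eps^{1+4\theta}$, and let $n$ be the last index with $r_n\le r_*$. Put $a_k=r_k^\alpha$ in case (I) and $a_k=r_k$ in case (II). Let $T_k=\inf\{t:A_t\ge a_k\}$, with $a_{-1}=T_{-1}=0$. We will show that $T_k<r_k^\gamma$ for all $k\le n$, with high probability.

\emph{Good events.} The event $\Omega^N=\{E_T\le\eps^{1-\theta},\ |\rho_0(\phi)|\ge\eps^{1+\theta}\}$ has probability tending to one. Fix $0\le k\le n$, and write $r=r_k$. Then $\eps\le r^{1-4\theta}$ and $\eps^{1-\theta}\le r^{1-5\theta}$. Define
\[
 \mathcal W_b=|\rho_0(\phi)+\mathsf HS_b|\ \text{ in case (I)},\qquad
 \mathcal W_b=|S_b|^\alpha+|\rho_0(\phi)+\kappa\Sigma_b|\ \text{ in case (II)}.
\]
Let $\Omega_k$ be the event on which
\[
 L^*_{r^\gamma}+(L^N)^*_{r^\gamma}+M(\phi)^*_{r^\gamma}\le r^{\gamma/4},\qquad S^*_{a_k}\le a_k^{1/\alpha}r^{-\theta},
\]
and, if $k\ge1$,
\begin{equation}\label{eq:W}
 \mathcal W_b\ge r^{1+\theta}\qquad\text{for }a_{k-1}\le b\le a_k.
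\end{equation}
Recall that $S$ is independent of $\cF_0$. By \eqref{eq:tail}, Doob's inequality and the rescaled Lemma~\ref{lem:polar}, $\Pp(\Omega_k^c)\le Cr^c$. On $\Omega^N\cap\Omega_0$, \eqref{eq:W} also holds for $k=0$, since $\mathcal W_b\ge\eps^{1+\theta}-Cr_0^{1-\theta}$ for $b\le a_0$.

We claim that on $\Omega^N\cap\Omega_k$, for $T_{k-1}\le t\le T_k\wedge r^\gamma$,
\begin{equation}\label{eq:good}
 \omega_t\le\omega_*,\qquad|Y_t|\le r^{1/2},\qquad\|\rho_t\|\le C(|Y_t|+r^{1-5\theta}),\qquad|Y_t|+|G_t|\ge r^{1+2\theta}.
\end{equation}
Indeed, $\omega_t\le Cr^{\gamma/4}$, and the second bound follows from \eqref{eq:crude} because $\alpha<2$. The third follows from \eqref{eq:crude} in case (I) and from \eqref{eq:expIIa} in case (II).

Suppose that the fourth bound fails. Since $\gamma/4\ge7\theta$, the right side of \eqref{eq:expI} or \eqref{eq:expIIb} is at most $Cr^{1+2\theta}$. In case (II), \eqref{eq:expIIa} also gives $|S_{A_t}|^\alpha\le Cr^{\alpha(1-5\theta)}\le Cr^{1+2\theta}$. In both cases $\mathcal W_{A_t}\le Cr^{1+2\theta}$, which contradicts \eqref{eq:W} for small $r_*$.

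\emph{Time spent at one scale.} Use Lemma~\ref{lem:drift} with $h=r^{(1+\alpha)/2}$, and put $\lambda_*=r^{\alpha(1+2\theta)}\le h$. Under \eqref{eq:good}, $|Y|+|G|^\alpha\ge c(|Y|+\lambda_*)$. Divide the drift inequality by $\bar Y^{\,p-\alpha}$. By \eqref{eq:psi}, the Brownian term can be negative only when $|Y|>ch$. The negative terms are therefore bounded by a constant times
\[
 |Y|\bar Y^{\,\alpha-1}+r^{1-5\theta}h^{\alpha-1}+r^{1-5\theta}|Y|^{\alpha-1}+\eps^2h^{\alpha-3}|Y|.
\]
Each summand is $o(|Y|+\lambda_*)$ as $r\downarrow0$. For the first, use $\bar Y\le2r^{1/2}$. For the second, use $1+\frac12(\alpha^2-1)>\alpha$. For the third, use $|Y|^{\alpha-1}\le\lambda_*^{\alpha-2}(|Y|+\lambda_*)$ and $\alpha(2-\alpha)<1$. For the fourth, use $\eps\le r^{1-4\theta}$ and $(1+\alpha)(3-\alpha)<4$. Hence, under \eqref{eq:good},
\[
 \cD\ge c(|Y|+\lambda_*)\bar Y^{\,p-\alpha}\ge c\lambda_*h^{p-\alpha}.
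\]
The last step uses $(|Y|+\lambda_*)/\bar Y\ge\lambda_*/h$ and $p+1-\alpha>0$.

Put $\varsigma_k=T_{k-1}\wedge r^\gamma$. Let $\varsigma'_k$ be the first time after $\varsigma_k$ at which \eqref{eq:good} fails, capped at $T_k\wedge r^\gamma$. By \eqref{eq:crude} and $a_k\le r$,
\[
 \Ee\psi(Y_{\varsigma'_k})\le C\,\Ee(S^*_r+E_T+h)^p\le Cr^{p/\alpha}.
\]
Optional stopping now gives
\[
 \Ee[\varsigma'_k-\varsigma_k]\le Cr^{p/\alpha}h^{\alpha-p}\lambda_*^{-1}=Cr^{4\gamma-2\alpha\theta}\le Cr^{3\gamma}.
\]
Thus $\Pp(\varsigma'_k-\varsigma_k>r^{2\gamma})\le Cr^\gamma$.

\emph{Induction over scales.} Outside an event of probability at most $o(1)+Cr_*^c$, the event $\Omega^N$ occurs and, for every $k\le n$, $\Omega_k$ occurs and $\varsigma'_k-\varsigma_k\le r_k^{2\gamma}$. Suppose there that $T_{k-1}\le(r_k/2)^\gamma$, as is true for $k=0$. By \eqref{eq:good}, $\varsigma'_k=T_k\wedge r_k^\gamma$. Therefore
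\[
 T_k\wedge r_k^\gamma\le(r_k/2)^\gamma+r_k^{2\gamma}<r_k^\gamma,
\]
so $T_k<r_k^\gamma$. By induction, $T_n<r_*^\gamma$, and $a_n\ge(r_*/2)^\alpha$. Whenever $r_*^\gamma\le t$, we conclude that
\[
 \limsup_{N\to\infty}\Pp\bigl(A_t<(r_*/2)^\alpha\bigr)\le Cr_*^c.
\]
Let $r_*\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Part (b) follows from Proposition~\ref{prop:separation} and the classical central limit theorem.

For (a), note that $\phi$ is not constant on $\T^d$, and choose $x$ with $\phi(x)\ne\mu_0(\phi)$. Start the particles independently from $(1-\eps)\mu_0+\eps\delta_x$. These positions are allowed in Lemma~\ref{lem:adapted}(a). Moreover, $\sqrt N\rho_0(\phi)$ converges to a Gaussian vector with nonzero mean, which has no atom at zero. Place $L^N$ and $L$ on a common basis, conditionally independent given $\cN$.

The proof of Theorem~\ref{thm:center} gives $(L^N,\cN)\Rightarrow(L,\cN)$. Since the law of $\cN$ is fixed, we may test this convergence against bounded measurable functions of $\cN$, such as conditional expectations of functions of $L$. Hence $(L^N,L)\Rightarrow(L',L)$, where $L'$ and $L$ are conditionally independent copies given $\cN$.

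By \eqref{eq:lip}, the functional $\mathcal A(\ell',\ell)=\int_0^t|\mu^{\ell'}_r(f)-\mu^\ell_r(f)|\dd r$ is continuous. Also $A_t=\mathcal A(L^N,L)+O(E_T)$. Proposition~\ref{prop:separation} therefore gives $\mathcal A(L',L)>0$ a.s. Two conditionally independent copies thus differ a.s.\ on $[0,t]$, so the conditional law has no atom. The law of $(L,\cN)$ is unique, so this applies to every solution.
\end{proof}

\subsection{Ridge functions and the logarithmic rate}
A one-dimensional symmetric stable process $S$ of index $\alpha>1$ has local times that are continuous in space, and $\mathfrak l_a>0$ a.s.\ for every $a>0$ \cite[Chapter~V]{Bertoin}. The occupation formula gives
\begin{equation}\label{eq:loctime}
 \int_0^a\frac{\dd b}{K|S_b|+x}\sim\frac{2\,\mathfrak l_a}K\log\frac1x\qquad\text{a.s.\ as }x\downarrow0.
\end{equation}
If two rates differ by at most $K|e\cdot D_t|+x$, where $e$ is a unit vector and $D$ is the difference of the signals, then their clock satisfies
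\begin{equation}\label{eq:budget}
 \int_0^{A_T}\frac{\dd b}{K|e\cdot S_b|+x}\le T.
\end{equation}
If this holds for every $x>0$, then \eqref{eq:loctime} forces $A_T=0$. So pathwise uniqueness holds whenever the rate is a Lipschitz function of the current value of $e\cdot\ell_t$. Strong existence then follows from weak existence \cite{Kurtz}.

\begin{proof}[Proof of Corollary~\ref{cor:ridge}]
If $B=0$, then $\mu^\ell_t(f)=\Ee F(\ell_t+\sigma W^1_t)$ for deterministic $\ell$. For a ridge function, the preceding criterion applies.

Let $\mathcal O$ be the open set of initial laws that satisfy $w\ne0$ and (I). Suppose that no translate of $\mu_0$ lies in $\mathcal O$. Then $\nabla^2F$ is a multiple of $\nabla F\nabla F^\top$ wherever $\nabla F\ne0$. On that open set the direction of $\nabla F$ is locally constant, and $\nabla F$ is locally constant along the orthogonal hyperplanes. By connectedness, $\nabla F$ is constant on the whole hyperplane through such a point. Two such hyperplanes with different normals would meet, which is impossible. Thus $F$ is a ridge function.

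If $F$ is not a ridge function, then $\tau_z\mu_0\in\mathcal O$ for an open set of $z$. Near time zero, accepted jumps into $\mathcal O$ have positive intensity. By right continuity, any solution has $\Pp(\mu_t\in\mathcal O)>0$ for some rational $t<T$. If the solution is strong, condition on the master up to time $t$. Then $L_{t+\cdot}-L_t$ is a strong solution started from $\mu_t$, which contradicts Theorem~\ref{thm:super}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The laws in the moving frame do not depend on the signal. Both rates are therefore Lipschitz functions of the current signal, and the criterion above gives the first assertion. For $x>0$, put $a_N=(x/\log N)^{\alpha/(\alpha-1)}$.

\emph{Upper bound.} With probability tending to one, $|Y_t|\le K|D_t|+N^{-1/4}$ on $[0,T]$. By scaling and \eqref{eq:loctime},
\[
 \int_0^{a_N}\frac{\dd b}{K|S_b|+N^{-1/4}}\ \overset{\rm law}=\ \frac x{\log N}\int_0^1\frac{\dd b}{K|S_b|+N^{-1/4}a_N^{-1/\alpha}}\ \longrightarrow\ \frac{x\,\mathfrak l_1}{2K}.
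\]
Hence \eqref{eq:budget} gives $\limsup_N\Pp(A_T>a_N)\le\Pp(x\,\mathfrak l_1\le2KT)$, which vanishes as $x\to\infty$. Scaling of $S$ and \eqref{eq:crude} give both upper bounds.

\emph{Lower bound.} Use Lemma~\ref{lem:drift} with $p=\alpha-1+1/\log N$. Fix a small $\theta>0$ and a large $K_1$, and set
\[
 h=(K_1N^{-1}\log N)^{1/(3-\alpha)}\ \text{ if }\sigma\ne0,\qquad h=\eps^{\alpha(1+\theta)}\ \text{ if }\sigma=0.
\]
In both cases $h^{p+1-\alpha}\ge c$. Also $\eps^{1-\theta}h^{p-1}=o(1/\log N)$, because $2(2-\alpha)<3-\alpha$ and $\alpha(2-\alpha)<1$.

Fix $\omega_1\le\omega_*$. Let $\varsigma\le T$ be the first time at which $A_t\ge a_N$, or $\omega_t>\omega_1$, or $E_t>\eps^{1-\theta}$. If $\sigma=0$, stop also when $|Y_t|+|G_t|<\eps^{1+\theta}$. Before $\varsigma$, Lemma~\ref{lem:expand} gives $\|\rho\|\le C(|Y|+\eps^{1-\theta})$. The last term of the drift inequality is then at least $-C\bar Y^{\,p}-o(1/\log N)$. We check that the other two terms add up to at least $c/\log N$.

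If $\sigma=0$, this follows from $|Y|+|G|^\alpha\ge c\bar Y$. If $\sigma\ne0$, then $c/N\le v_t\le C/N$, since $|\mu^N_t(f')|\ge|w|/2$. For $|Y|\le ch$, the Brownian term is at least $cN^{-1}h^{p-2}\ge c/(K_1\log N)$. For $|Y|>ch$, its absolute value is at most $C\bar Y^{\,p+1-\alpha}/(K_1\log N)$. The first term is then at least $c\bar Y^{\,p+1-\alpha}/\log N$ and absorbs it, for large $K_1$.

Optional stopping and \eqref{eq:crude} give
\[
 \frac{c\,\Ee\varsigma}{\log N}\le C\,\Ee\sup_{t\le\varsigma}\bar Y_t^{\,p}\le C\bigl(a_N^{p/\alpha}+\eps^p+h^p\bigr)\le\frac{Cx+o(1)}{\log N}.
\]
If $\sigma=0$, Lemma~\ref{lem:expand} also gives $|Y_t|+|G_t|\ge c|\rho_0(\phi_1)|-C\omega_1E_T$ while $\omega_t\le\omega_1$. Now $\sqrt N\rho_0(\phi_1)$ has a nondegenerate Gaussian limit, and $E_T=O_\Pp(\eps)$. The additional stopping rule is therefore triggered with limiting probability at most some $\pi(\omega_1)$, where $\pi(\omega_1)\to0$ as $\omega_1\downarrow0$. For $0<t<T$, we obtain
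\[
 \limsup_N\Pp(A_t<a_N\text{ or }\omega_t>\omega_1)\le\pi(\omega_1)+\limsup_N\Pp(\omega_t>\omega_1)+\frac{Cx}t.
\]
Choosing $\omega_1$, then $t$, then $x$ makes this arbitrarily small. On the complementary event, $D^*_t\ge S^*_{a_N}$, and Lemma~\ref{lem:expand} gives $Y^*_t\ge cD^*_t-CE_T$. Finally, $S^*_{a_N}$ has the law of $(x/\log N)^{1/(\alpha-1)}S^*_1$, and $S^*_1>0$ a.s. This proves both lower bounds.
\end{proof}

\end{document}
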